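\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{note}{Note}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\XS}{\hat X_{S}}
\newcommand{\XH}{\hat X_{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Exactly Minimax Estimators for Low-Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The estimation of an $m\times n$ matrix of rank at most $r$ in Gaussian noise of variance $\sigma^2$ is studied under squared Frobenius loss. We determine the minimax risk over all estimators in finite dimensions, with no error term. For complex matrices it equals $\sigma^2 r(m+n-r)$ for every $m,n,r$. For real matrices the same formula holds whenever $\max(m,n)-r$ exceeds an absolute constant. Some restriction of this kind is necessary: for five values of the pair $\{m-r,n-r\}$, the real minimax risk is strictly larger for every $r$. The results answer a question of Donoho and Gavish in a non-asymptotic form, and imply their conjecture on the minimaxity gap of singular value thresholding.

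The complex minimax estimator averages all rank-$r$ projections of the data, weighted by their unbiased risk estimates. The real one is a hybrid of this average and an empirical Bayes shrinkage rule with a data-dependent parameter.

\smallskip
\noindent\emph{Keywords}: Matrix denoising, Minimax risk, Shrinkage estimators, Stein's unbiased risk estimate, Exponential weights
\end{abstract}

\section{Introduction}

Suppose that an $m\times n$ matrix $X$ over $\F=\R$ or $\F=\C$, of rank at most $r$, is to be estimated from
\begin{equation}\label{eq:model}
Y=X+W.
\end{equation}
Let $\beta=1$ for $\R$ and $\beta=2$ for $\C$. The $\beta mn$ real coordinates of $W$ are i.i.d.\ $\mathcal N(0,1)$.\footnote{If instead $\E|W_{ij}|^2=\sigma^2$ with $\sigma$ known, the minimax risk is multiplied by $\sigma^2/\beta$.} With $\norm{\cdot}$ the Frobenius norm, the risk of an estimator $\hat X$ and the minimax risk are
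\[
R(X,\hat X):=\E\norm{\hat X(Y)-X}^2,\qquad R^*_{\F}:=\inf_{\hat X}\ \sup_{\rank X\le r}R(X,\hat X).
\]
The infimum is over all measurable estimators. We take $1\le r<m\le n$, since for $r=m$ the estimator $Y$ is minimax, and write
\[
k:=m-r,\qquad \ell:=n-r,\qquad d:=r(m+n-r)=mn-k\ell .
\]
Thus $\beta d$ is the real dimension of the parameter set.

Model \eqref{eq:model} underlies principal component analysis and reduced-rank regression. Its best-known estimators truncate or soft-threshold the singular values of $Y$. Donoho and Gavish \cite{DG} computed the worst-case risk of optimally tuned soft-thresholding, and proved that $R^*_\R\ge d-r$. For large square matrices with $r/n$ small, the two bounds differ by a factor close to $3$. They asked whether another estimator can close this gap, and conjectured that soft-thresholding is indeed suboptimal by the full factor in that limit.

It is not clear in advance that the dimension is the right answer. For sparse vectors the minimax risk exceeds the number of non-zero entries by a logarithmic factor, which is the price of not knowing the support. We show that not knowing the singular subspaces costs exactly nothing, apart from a few real cases.

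Our use of risk estimates resembles the approach of Srinath and Venkataramanan \cite{SV} to sparse vectors. They let Stein's unbiased risk estimate (SURE) decide between competing estimators, one of which is an empirical Bayes rule. They control its data-dependent parameters by deterministic bounds on an event of high probability. Here the competitors are all the estimators $PY$, with $P$ a projection of rank $r$. Choosing the smallest SURE gives the truncated singular value decomposition, which overfits. We therefore weight the competitors exponentially in their SURE, as in \cite{George,LB}. The main observation is that two effects then cancel. The smallest SURE has mean at most $\beta(d-2kr)$, while averaging raises it by at most $2\beta kr$ in the complex case. In the real case there is an additional term, and most of the work goes into absorbing it.

The paper makes the following contributions.
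\begin{itemize}
\item Sec.~\ref{sec:est} defines the subspace-averaging estimator. Sec.~\ref{sec:sure} computes its SURE and combines it with an Efron--Morris rule to form a hybrid estimator.
\item Sec.~\ref{sec:main} gives the main results. Theorem~\ref{thm:complex} shows that $R^*_\C=2d$ in all dimensions. Theorem~\ref{thm:real} shows that $R^*_\R=d$ whenever $\ell\ge\ell_0$, an absolute constant, regardless of $k$ and $r$.
\item Theorem~\ref{thm:exc} shows that $R^*_\R>d$ if $(k+\ell-1)^2<3k\ell$. For example, the formula fails for real $4\times4$ matrices of rank one.
\end{itemize}
The constant $\ell_0$ produced by our proof is large, and we have not evaluated it. The real problem therefore remains open for finitely many pairs $(k,\ell)$. It would be interesting to know whether Theorem~\ref{thm:exc} lists all the exceptions.

\subsection{Related Work}

The order $r(m+n)$ of the minimax risk is well known; see, e.g., \cite{CP,BSW}. Sharp constants have been studied asymptotically. For fixed rank, the optimal singular value shrinker was found by Shabalin and Nobel \cite{SN} and by Gavish and Donoho \cite{GD}. For rank proportional to the dimension, Troiani et al.\ \cite{TEKMZ} derive the optimal denoiser for rotationally invariant priors. In the same regime, Romanov and Gavish \cite{RG} give numerical evidence that a rescaled version of the fixed-rank shrinker comes close to the lower bound of \cite{DG}. These works do not determine $R^*_\F$ for given $m,n,r$.

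Finite-sample results go back to the empirical Bayes estimator of Efron and Morris \cite{EM} and to Stein \cite{Stein73}. Their estimators are minimax over all matrices, where the minimax risk is $mn$. They also benefit from low rank \cite{MS}. For $n\ge m+2$, the worst-case risk of the Efron--Morris estimator at rank $r$ is $d+k(k+1)$.

The SURE identity for exponential weights in Sec.~\ref{sec:sure} is due to Leung and Barron \cite{LB}, following George \cite{George}. Their oracle inequality charges the logarithm of the number of candidates, which is infinite here. We replace it by an equipartition inequality on the Grassmannian. The proof of Theorem~\ref{thm:exc} follows the second-order minimax method of Levit \cite{Levit} and Bickel \cite{Bickel}, in which a smooth prior is dilated.

\emph{Notation}: The eigenvalues of $YY^*$ are $x_1\ge\dots\ge x_m$, and $\sigma_i:=\sqrt{x_i}$. The squared distance from $Y$ to the parameter set is $T:=\sum_{j>r}x_j$. The operator norm is $\norm{\cdot}_\op$, and divergences are taken in real coordinates. The letter $C$ stands for positive absolute constants whose value may change.

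\section{Subspace-Averaging Estimator}\label{sec:est}

Let $dP$ be the uniform distribution on the rank-$r$ orthogonal projections of $\F^m$. For fixed $Y$, let $\av{\cdot}$ denote the average under the probability measure proportional to $\exp(-\norm{Y-PY}^2/4)\,dP$. The subspace-averaging estimator is
\begin{equation}
\XS:=\av{P}\,Y .
\end{equation}
In an eigenbasis of $YY^*$, the weight is proportional to $\exp(\sum_ix_iP_{ii}/4)$. It is invariant under conjugation by diagonal sign matrices, so $\av{P}$ is diagonal. Hence $\XS$ keeps the singular vectors of $Y$ and replaces $\sigma_i$ by $p_i\sigma_i$, where
\[
p_i:=\av{P_{ii}}\in[0,1],\qquad \textstyle\sum_ip_i=r .
\]

In the same basis, the range of almost every $P$ is spanned by the orthonormal columns of
\begin{equation}\label{eq:chart}
\begin{pmatrix}(I-B^*B)^{1/2}\\ B\end{pmatrix}
\end{equation}
for a unique $k\times r$ matrix $B$ with $\norm{B}_\op<1$. We index the rows of $B$ by $j>r$ and its columns $B_i$ by $i\le r$. The diagonal blocks of $P$ are $I-B^*B$ and $BB^*$. Therefore $1-p_i=\av{\norm{B_i}^2}$ for $i\le r$, and
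\begin{equation}\label{eq:H}
\norm{Y-PY}^2=T+Q,\qquad Q:=\sum_{i\le r<j}(x_i-x_j)|B_{ji}|^2 .
\end{equation}
So in these coordinates the excess residual $Q$ is exactly a non-negative quadratic form.

\section{Risk Estimates and a Hybrid Estimator}\label{sec:sure}

\begin{fact}[\cite{Stein81}]\label{fact:sure}
Let $\hat X=Y-\xi(Y)$, where $\xi$ is locally absolutely continuous on almost every line parallel to a coordinate axis. Suppose that $\norm{\xi}^2$ and the first partial derivatives of $\xi$ are integrable under \eqref{eq:model}. Then
\[
\hat R(\hat X):=\beta mn+\norm{\xi}^2-2\dv\xi=-\beta mn+\norm{Y-\hat X}^2+2\dv\hat X
\]
has expectation $R(X,\hat X)$.
\end{fact}

The estimator $\XS$ is smooth, with derivatives of polynomial growth. Differentiating the weights gives $\dv\XS=\beta rn+\frac12\av{\norm{PY-\XS}^2}$. Also $\norm{Y-\XS}^2=\av{\norm{Y-PY}^2}-\av{\norm{PY-\XS}^2}$. The variance terms cancel in the SURE, as in \cite{LB}. Using \eqref{eq:H} and $d=r(n+k)$, we get
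\begin{equation}\label{eq:sureS}
\hat R(\XS)=\beta d+\big(T-\beta k\ell\big)+\big(\av{Q}-2\beta kr\big).
\end{equation}

For the rest of this section $\F=\R$. Our bound on the last term of \eqref{eq:sureS} then grows with $m$. We therefore apply subspace averaging only to the smallest singular values, and shrink the others by a simpler rule.

\begin{fact}[\cite{Stein73}]\label{fact:spec}
Let $\hat X$ keep the singular vectors of the real matrix $Y$ and replace $\sigma_i$ by $\sigma_i-w_i/\sigma_i$, where $w_i=w_i(x_1,\dots,x_m)$ is differentiable. Wherever the $x_i$ are distinct and positive,
\begin{equation}\label{eq:spec}
\hat R(\hat X)-mn=\sum_{i=1}^m\left[\frac{w_i^2-2(n-m-1)w_i}{x_i}-4\frac{\partial w_i}{\partial x_i}\right]-4\sum_{i<j}\frac{w_i-w_j}{x_i-x_j}.
\end{equation}
\end{fact}

Set
\[
r_0:=\begin{cases}0&\text{if }\ell\ge100k,\\ \min(r,140\ell)&\text{otherwise,}\end{cases}
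\qquad q:=r-r_0,\quad m_0:=k+r_0,\quad n_0:=\ell+r_0 .
\]
Apply the construction of Sec.~\ref{sec:est}, with rank $r_0$, to an $m_0\times n_0$ matrix with singular values $\sigma_{q+1},\dots,\sigma_m$. Denote the resulting quantities by $p^0_{q+1},\dots,p^0_m$, $B^0$ and $Q^0$. They are all zero if $r_0=0$. The hybrid estimator $\XH$ has the form in Fact~\ref{fact:spec}, with
\begin{equation}\label{eq:hybrid}
w_i=\begin{cases}w:=x_{r+1}+6k+\ell/4,& i\le q,\\ (1-p_i^0)\,x_i,& i>q.\end{cases}
\end{equation}
On the $q$ largest singular values this is the Efron--Morris rule \cite{EM}, with its constant replaced by the data-dependent parameter $w$. Appendix~\ref{app} checks that Fact~\ref{fact:sure} applies to $\XH$.

Since $n_0-m_0=n-m$, the terms of \eqref{eq:spec} whose indices all exceed $q$ are those of the $m_0\times n_0$ problem. By \eqref{eq:sureS}, they add up to $T-2k\ell+\av{Q^0}-2kr_0$. Hence
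\begin{align}
\hat R(\XH)&=d+(T-k\ell)+\big(\av{Q^0}-2kr_0\big)+\Delta,\label{eq:sureH}\\
\Delta&:=\sum_{i\le q}\Bigg[\frac{w^2-2(\ell-k-1)w}{x_i}-4\sum_{j>q}\frac{w-w_j}{x_i-x_j}\Bigg].\label{eq:Delta}
\end{align}

\section{Main Results}\label{sec:main}

\subsection{Minimax Risk for Complex Matrices}

\begin{thm}\label{thm:complex}
Let $\F=\C$. For all $m,n,r$ we have $R^*_\C=2d$, and $\XS$ is minimax. Moreover, for a matrix $X$ of any rank,
\begin{equation}\label{eq:oracle}
R(X,\XS)\le 2d+\min_{\rank X'\le r}\norm{X-X'}^2 .
\end{equation}
\end{thm}

\begin{proof}
We use two lemmas, which are proved in Sec.~\ref{sec:pf1}. The first bounds the last term of \eqref{eq:sureS}.

\begin{lemma}\label{lem:equiC}
If $\F=\C$, then $\av{Q}\le4kr$ for every $Y$.
\end{lemma}

To bound $\E T$, let $(V,V_\perp)$ be a unitary matrix whose first $r$ columns $V$ are leading right singular vectors of $X$. Then $YV$ and $YV_\perp$ are independent, and $YV$ has rank $r$ almost surely. Let $\Pi$ project onto the orthogonal complement of its range. Since $\Pi$ has rank $k$,
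\[
T\le\norm{\Pi Y}^2=\norm{\Pi XV_\perp+\Pi WV_\perp}^2 .
\]
Conditioning on $YV$ gives $\E T\le\norm{XV_\perp}^2+2k\ell$. Taking expectations in \eqref{eq:sureS} proves \eqref{eq:oracle}.

The matching lower bound is the case $r'=0$ of the second lemma.

\begin{lemma}\label{lem:lower}
Let $\F$ be either field, $0\le r'<r$ and $d':=r'(k+\ell+r')$. Suppose that a compactly supported prior on the $(k+r')\times(\ell+r')$ matrices of rank at most $r'$ has Bayes risk $b$. Then $R^*_\F\ge\beta(d-d')+b$.
\end{lemma}

Together the two bounds give $R^*_\C=2d$.
\end{proof}

\subsection{Minimax Risk for Real Matrices}

\begin{thm}\label{thm:real}
Let $\F=\R$. There is an absolute constant $\ell_0$ such that, whenever $n-r\ge\ell_0$,
\[
R^*_\R=r(m+n-r),
\]
and the hybrid estimator $\XH$ is minimax.
\end{thm}

\begin{proof}
Lemma~\ref{lem:lower} gives $R^*_\R\ge d$. For the upper bound, we bound each term of \eqref{eq:sureH}, using three lemmas that are proved in Sec.~\ref{sec:pf2}. The first replaces Lemma~\ref{lem:equiC}.

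\begin{lemma}\label{lem:equiR}
If $\F=\R$, then for all $1\le r<m$ and every $Y$:
\begin{enumerate}
\item[(a)] $\av{Q}\le2kr+C\sqrt{m\log m}\;\av{\norm{B}^2}$;
\item[(b)] $(1-p_i)x_i\le6k+x_{r+1}$ for $1\le i\le m$.
\end{enumerate}
\end{lemma}

The error term in (a) has to be paid for by the gap between $k\ell$ and $\E T$. Both tend to zero as the signal grows, so they must be compared on a common scale.

Fix $X$ of rank at most $r$, and choose an orthogonal matrix $(V,V_\perp)$ with $V$ of size $n\times r$ and $XV_\perp=0$. Write $\E_0$ and $\Prb_0$ for expectation and probability given $YV$. Let $\lambda_1\ge\dots\ge\lambda_r>0$ be the non-zero eigenvalues of $YV(YV)^T$, and let $\Lambda:=\diag(\lambda_i)$. In an eigenbasis of $YV(YV)^T$,
\begin{equation}\label{eq:blocks}
YY^T=\begin{pmatrix}\Lambda&0\\0&0\end{pmatrix}+\begin{pmatrix}W_1\\W_2\end{pmatrix}\begin{pmatrix}W_1\\W_2\end{pmatrix}^T.
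\end{equation}
Under $\Prb_0$, the matrices $W_1\in\R^{r\times\ell}$ and $W_2\in\R^{k\times\ell}$ are independent and standard Gaussian. Weyl's inequalities and Cauchy interlacing give, for all indices in range,
\begin{equation}\label{eq:weyl}
x_{i+\ell}\le\lambda_i\le x_i,\qquad x_{r+1}\le\norm{W_2}_\op^2 .
\end{equation}
The common scale is
\[
\zeta:=\min\Big\{\ell,\ \sum_{i=1}^r\min(1,\ell/\lambda_i)\Big\}.
\]

\begin{lemma}\label{lem:T}
With $K:=W_1^T\Lambda^{-1}W_1$,
\[
\E_0T\le k\ell-k\,\E_0\tr\big[K(I+K)^{-1}\big]\le k\ell-k\zeta/16 .
\]
\end{lemma}

\begin{lemma}\label{lem:Delta}
If $\ell$ exceeds an absolute constant, then $\E_0\Delta\le\zeta/64$.
\end{lemma}

It remains to bound $\av{Q^0}-2kr_0$, which vanishes if $r_0=0$. If $r_0>0$, then $k>\ell/100$ and $m_0\le141\ell$. We have $\norm{B^0}^2\le k$, because $\norm{B^0}_\op<1$. Lemma~\ref{lem:equiR}(b), applied to the $m_0\times n_0$ problem, and \eqref{eq:weyl} give
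\[
\av{\norm{B^0}^2}=\sum_{q<i\le r}(1-p_i^0)\le\min\Bigg\{k,\ \sum_{i=1}^r\min\bigg(1,\frac{6k+\norm{W_2}_\op^2}{\lambda_i}\bigg)\Bigg\}.
\]
By Lemma~\ref{lem:gauss} below, $\E_0\norm{W_2}_\op^2\le5\ell$. Jensen's inequality and $k\le\ell$ then yield $\E_0\av{\norm{B^0}^2}\le11\zeta$. So by Lemma~\ref{lem:equiR}(a), once $\ell$ is large enough,
\[
\E_0\av{Q^0}-2kr_0\le C\sqrt{\ell\log\ell}\;\zeta\le k\zeta/32 .
\]
Substituting the three bounds in \eqref{eq:sureH},
\[
\E_0\hat R(\XH)\le d-\frac{k\zeta}{16}+\frac{k\zeta}{32}+\frac{\zeta}{64}\le d .
\]
Taking the expectation over $YV$ gives $R(X,\XH)\le d$.
\end{proof}

\begin{note}
If $\ell<\ell_0$, the estimator $Y$ has risk $d+k\ell<d+\ell_0^2$. Hence $d\le R^*_\R\le d+\ell_0^2$ in all dimensions. In particular, if $r/m\to\rho$ and $m/n\to\gamma$, then $R^*_\R/(mn)\to\rho+\gamma\rho-\gamma\rho^2$, which is the asymptotic lower bound of \cite{DG}. It is shown there that the ratio of the soft-thresholding minimax risk to this bound tends to $2(1+\sqrt\gamma/(1+\gamma))$ as $\rho\to0$. Their conjectured minimaxity gap, equal to $3$ for square matrices, follows.
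\end{note}

\begin{note}
In reduced-rank regression one observes $Z\Theta+W$, where $Z$ is a known design of rank $p\ge r$, and $\Theta$ has $n$ columns and rank at most $r$. Under the loss $\norm{Z(\hat\Theta-\Theta)}^2$, projecting onto the range of $Z$ reduces the problem to \eqref{eq:model}. So for every real design, the minimax prediction risk is exactly $r(p+n-r)$ once $\max(p,n)-r\ge\ell_0$.
\end{note}

\subsection{Exceptional Real Dimensions}

\begin{thm}\label{thm:exc}
Suppose that $(k+\ell-1)^2<3k\ell$, that is,
\[
(m-r,\,n-r)\in\{(1,1),\,(1,2),\,(2,2),\,(2,3),\,(3,3)\}.
\]
Then $R^*_\R>r(m+n-r)$ for every $r\ge1$.
\end{thm}

\begin{proof}
See Sec.~\ref{sec:pf3}.
\end{proof}

\section{Proofs}

\subsection{Mathematical Preliminaries}

We need four standard results. The first is the law of the principal angles between a fixed subspace and a uniform one, written in the coordinates \eqref{eq:chart}.

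\begin{lemma}[{\cite{James}, \cite[Ch.~3]{Forrester}}]\label{lem:haar}
Under $dP$, the matrix $B$ has Lebesgue density proportional to $\det(I-B^*B)^{\beta/2-1}$ on $\{\norm{B}_\op<1\}$. Equivalently, with $s:=\min(k,r)$, we have $B=\sum_{a=1}^s\sqrt{t_a}\,u_av_a^*$. Here $(u_a)$ and $(v_a)$ are uniform orthonormal frames, independent of each other and of $t$, and $t\in[0,1]^s$ has density proportional to
\[
\prod_at_a^{\beta(|k-r|+1)/2-1}(1-t_a)^{\beta/2-1}\prod_{a<b}|t_a-t_b|^\beta .
\]
\end{lemma}

\begin{lemma}[\cite{DS}]\label{lem:gauss}
Let $G$ be a real $k\times\ell$ standard Gaussian matrix with $k\le\ell$. Then $\norm{G}_\op$ has mean at most $\sqrt k+\sqrt\ell$ and variance at most $1$, and $\Prb(\norm{G}_\op>\sqrt k+\sqrt\ell+u)\le e^{-u^2/2}$ for $u>0$. In particular, $\E\norm{G}_\op^2\le5\ell$ and $\E\norm{G}_\op^8\le C\ell^4$.
\end{lemma}

\begin{lemma}\label{lem:poly}
If $h$ is a real polynomial of degree at most $m$ and $J$ is a compact interval of length at least $1/4$, then $\max_J|h|\le Cm^2\int_J|h|$.
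\end{lemma}

\begin{proof}
Markov's inequality states that $\max_J|h'|\le2m^2|J|^{-1}\max_J|h|$. So $|h|$ is at least half its maximum on a subinterval of length $|J|/(4m^2)$.
\end{proof}

\begin{lemma}[Sharpness of Hardy's inequality \cite{HLP}]\label{lem:hardy}
The infimum of $4\int\chi'(z)^2dz\big/\int z^{-2}\chi(z)^2dz$ over non-zero $\chi\in C_c^\infty(0,\infty)$ equals $1$.
\end{lemma}

\subsection{Proofs of the Lemmas for Theorem \ref{thm:complex}}\label{sec:pf1}

\noindent\textbf{Proof of Lemma \ref{lem:equiC}}:
By Lemma~\ref{lem:haar} and \eqref{eq:H}, under $\av{\cdot}$ the matrix $B$ has density proportional to $e^{-Q/4}$ on the operator-norm ball. Condition on $B/\norm{B}$ and let $z:=\norm{B}$. Then $Q/4=\gamma z^2$ for some $\gamma\ge0$, and $z$ has density proportional to $z^{2kr-1}e^{-\gamma z^2}$ on an interval $[0,z_0]$. Since
\[
\int_0^{z_0}(2kr-2\gamma z^2)\,z^{2kr-1}e^{-\gamma z^2}dz=z_0^{2kr}e^{-\gamma z_0^2}\ge0,
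\]
the conditional mean of $Q/4$ is at most $kr$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:lower}}:
Draw $Z$ from the given prior. Independently, draw $(A_1,A_2,A_3)$ from a compactly supported prior, where $A_1$ is square of order $r-r'$. For large $L$, form the $m\times n$ matrix
\[
X_L:=\begin{pmatrix}LI+A_1&A_2\\A_3&Z+A_3(LI+A_1)^{-1}A_2\end{pmatrix}.
\]
Its Schur complement is $Z$, so $\rank X_L\le r$ and its Bayes risk is at most $R^*_\F$. Subtracting $\diag(LI,0)$ does not change the Bayes risk. After this subtraction, $X_L$ is bounded and converges uniformly, as $L\to\infty$, to the matrix with blocks $A_1,A_2,A_3,Z$. The Bayes risks converge too, by dominated convergence in Bayes' formula.

By independence, the limiting Bayes risk is $b$ plus the Bayes risk of $(A_1,A_2,A_3)$. These three blocks form an unconstrained normal mean with $\beta(d-d')$ real coordinates. Their Bayes risk can therefore be made arbitrarily close to $\beta(d-d')$. \qed

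\subsection{Proofs of the Lemmas for Theorem \ref{thm:real}}\label{sec:pf2}

\noindent\textbf{Proof of Lemma \ref{lem:equiR}(a)}:
Under $\av{\cdot}$, condition on the frames in Lemma~\ref{lem:haar}. In this proof, $\E$ and $\Prb$ refer to that conditional law. By \eqref{eq:H}, $Q/4=\sum_a\gamma_at_a$, where
\[
4\gamma_a=\sum_{i\le r}x_iv_{ai}^2-\sum_{j>r}x_ju_{aj}^2\ge0 .
\]
Hence $t$ has density
\[
f(t)\propto\prod_ae^{-\gamma_at_a}\,t_a^{\omega}(1-t_a)^{-1/2}\prod_{a<b}|t_a-t_b|,\qquad\omega:=\frac{|k-r|-1}{2}.
\]
For a Lipschitz function $\phi$ with $\phi(0)=0$, put
\[
\mathcal L\phi:=\sum_a\Big[\phi'(t_a)+\omega\frac{\phi(t_a)}{t_a}\Big]+\sum_{a<b}\frac{\phi(t_a)-\phi(t_b)}{t_a-t_b}.
\]
We split the identity function into $\phi_1(z):=\min(z,1-z)$ and $\phi_2(z):=\max(2z-1,0)$. Then
\begin{equation}\label{eq:Lid}
\mathcal L\phi_1+\mathcal L\phi_2=s(1+\omega)+s(s-1)/2=kr/2 .
\end{equation}
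Let $\tau:=\E\sum_at_a=\E\norm{B}^2$.

\emph{The term with $\phi_1$.} The function $t_a\mapsto\phi_1(t_a)f(t)$ is absolutely continuous and vanishes at $0$ and $1$. We integrate its derivative, sum over $a$, and use $\phi_1(z)/(1-z)\le2z$. This gives
\begin{equation}\label{eq:phi1}
\E\sum_a\gamma_a\phi_1(t_a)=\E\mathcal L\phi_1+\frac12\E\sum_a\frac{\phi_1(t_a)}{1-t_a}\le\E\mathcal L\phi_1+\tau .
\end{equation}

\emph{The term with $\phi_2$.} The singularity of $f$ at $t_a=1$ rules out integration by parts, so we take a finite step. For $0<\epsilon\le1/4$, let $\Phi$ apply the map $z\mapsto z-\epsilon\phi_2(z)$ to each coordinate. It is injective on $[0,1]^s$, so $\E[f(\Phi(t))\det\Phi'(t)/f(t)]\le1$. By Jensen's inequality, the following logarithm of this ratio has non-positive mean:
\begin{multline*}
\epsilon\sum_a\gamma_a\phi_2(t_a)-\frac12\sum_a\log\Big(1+\frac{\epsilon\phi_2(t_a)}{1-t_a}\Big)\\
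+\sum_a\Big[\log\big(1-\epsilon\phi_2'(t_a)\big)+\omega\log\Big(1-\epsilon\frac{\phi_2(t_a)}{t_a}\Big)\Big]+\sum_{a<b}\log\Big(1-\epsilon\frac{\phi_2(t_a)-\phi_2(t_b)}{t_a-t_b}\Big).
\end{multline*}
Each logarithm in the second line has the form $\log(1-u)$ with $0\le u\le2\epsilon$, so it is within $4\epsilon^2$ of $-u$. It vanishes unless it involves an index with $t_a\ge1/2$, and there are at most $2\sum_at_a$ such indices. As $|\omega|+s\le m$, the second line is at least $-\epsilon\mathcal L\phi_2-8\epsilon^2m\sum_at_a$. Also $1+\epsilon\phi_2(z)/(1-z)\le1/(1-z)$. Therefore
\begin{equation}\label{eq:phi2}
\E\sum_a\gamma_a\phi_2(t_a)\le\E\mathcal L\phi_2+8\epsilon m\tau+\frac1{2\epsilon}\sum_a\E\Big[\log\frac1{1-t_a};\ t_a>\tfrac12\Big].
\end{equation}

\emph{The logarithmic term.} Fix $a$ and condition also on $(t_b)_{b\ne a}$. On $[1/4,1)$, the conditional density $f_a(z)$ of $t_a$ is within a factor $2$ of $e^{-\gamma_az}(1-z)^{-1/2}|h(z)|$. Here $h$ is a constant multiple of $z^{\lceil\omega\rceil}\prod_{b\ne a}(z-t_b)$, which has degree at most $m$. For $z>1/2$, apply Lemma~\ref{lem:poly} on $[1/4,z]$. Since $\gamma_a\ge0$, we obtain
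\[
f_a(z)\le Cm^2(1-z)^{-1/2}\,\nu,\qquad\nu:=\int_{1/4}^1f_a .
\]
Splitting the range of integration at $z=1-m^{-8}$,
\[
\int_{1/2}^1\log\frac1{1-z}\,f_a(z)\,dz\le8\nu\log m+Cm^2\nu\int_0^{m^{-8}}\frac{\log(1/u)}{\sqrt u}\,du\le C\nu\log m .
\]
Now $\E\nu=\Prb(t_a>1/4)\le4\E t_a$. So the last term of \eqref{eq:phi2} is at most $C\tau\epsilon^{-1}\log m$.

Add \eqref{eq:phi1} and \eqref{eq:phi2}, use \eqref{eq:Lid}, and take $\epsilon=\frac14\sqrt{(\log m)/m}$. We get $\E Q/4\le kr/2+C\tau\sqrt{m\log m}$. Averaging over the frames proves (a). \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:equiR}(b)}:
For $i>r$ the bound is immediate. Let $i\le r$. Under $\av{\cdot}$, condition on the direction of $B_i$ and on the matrix $B_{-i}$ of the other columns. We have
\[
\det(I-B^TB)=\det(I-B_{-i}B_{-i}^T)\cos^2\theta,\qquad\text{where }\ \sin^2\theta:=B_i^T(I-B_{-i}B_{-i}^T)^{-1}B_i .
\]
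Here $\sin\theta$ is proportional to $\norm{B_i}$. By Lemma~\ref{lem:haar}, $\theta\in[0,\pi/2]$ has conditional density proportional to $(\sin\theta)^{k-1}e^{-\gamma\sin^2\theta}$, where
\[
4\gamma\sin^2\theta=\sum_{j>r}(x_i-x_j)B_{ji}^2\ge(x_i-x_{r+1})\norm{B_i}^2 .
\]
Note that $\sin(\theta/2)\ge\frac12\sin\theta$ and $\sin^2(\theta/2)\le\frac12\sin^2\theta$. The substitution $\theta\mapsto\theta/2$ therefore gives, under the conditional law,
\[
1\ge\Prb(\theta\le\pi/4)\ge2^{-k}\,\E e^{\gamma\sin^2\theta/2}.
\]
By Jensen's inequality, $\E[4\gamma\sin^2\theta]\le8k\log2<6k$. Thus $(x_i-x_{r+1})(1-p_i)\le6k$, which implies (b). \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:T}}:
The matrix \eqref{eq:blocks} is the sum of a positive semidefinite matrix of rank $r$ and $\diag(0,S)$, where
\[
S:=W_2\big[I-W_1^T(\Lambda+W_1W_1^T)^{-1}W_1\big]W_2^T=W_2\big[I-K(I+K)^{-1}\big]W_2^T
\]
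is its Schur complement. Compressing $YY^T$ to the kernel of the first summand shows that $T\le\tr S$. Taking the expectation over $W_2$ gives the first inequality.

For the second, let $\Omega$ be diagonal with $\Omega_{ii}=\frac c8\min(1/\ell,1/\lambda_i)$, where $c\in(0,1]$ is chosen so that $\ell\tr\Omega=\zeta/8$. Then $\Omega_{ii}\le1/(8\ell)$ and $\tr\Omega\le1/8$. The matrix $K':=W_1^T\Omega W_1$ satisfies $K'\preceq K$. Since $z/(1+z)$ is increasing and at least $z-z^2$ for $z\ge0$,
\[
\tr\big[K(I+K)^{-1}\big]\ge\tr K'-\tr K'^2 .
\]
Finally, $\E_0\tr K'=\ell\tr\Omega$ and
\[
\E_0\tr K'^2=\ell(\ell+1)\tr\Omega^2+\ell(\tr\Omega)^2\le\tfrac38\,\ell\tr\Omega .
\]
So $\E_0\tr[K(I+K)^{-1}]\ge5\zeta/64\ge\zeta/16$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:Delta}}:
We may assume $q\ge1$, since otherwise $\Delta=0$. For $j>q$ we have $w-w_j\ge\ell/4$. This follows from Lemma~\ref{lem:equiR}(b) if $r_0>0$, and is immediate if $r_0=0$. Using $0<x_i-x_j\le x_i$ in \eqref{eq:Delta},
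\[
\Delta\le g\sum_{i\le q}\frac1{x_i},\qquad g:=w^2-2(\ell-k-1)w-m_0\ell .
\]
As in \cite{SV}, we bound the data-dependent parameter on an event of high probability. Define
\[
\mathcal E:=\big\{x_{r+1}\le(\sqrt k+1.05\sqrt\ell)^2\big\},\qquad\Sigma:=\sum_{i\le q-\ell}\frac1{\lambda_i},
\]
where an empty sum is zero. By \eqref{eq:weyl} and Lemma~\ref{lem:gauss}, $\Prb_0(\mathcal E^c)\le e^{-\ell/800}$.

On $\mathcal E$ there are two cases.
\begin{enumerate}
\item If $\ell\ge100k$, then $\ell/4\le w\le1.64\ell$ and $2(\ell-k-1)\ge1.96\ell$. So $g\le-0.08\ell^2$.
\item If $\ell<100k$, then $r_0=140\ell$ because $q\ge1$, and $w\le10.5\ell$. So $g\le w^2+2w-140\ell^2\le-8\ell^2$.
\end{enumerate}
Also $\sum_{i\le q}1/x_i\ge\Sigma$ by \eqref{eq:weyl}. Hence $\Delta\le-\ell^2\Sigma/20$ on $\mathcal E$.

On $\mathcal E^c$ we have $x_{r+1}\ge\ell$. So $w\le8x_{r+1}$ and $g\le w^2+2w\le80\norm{W_2}_\op^4$. Moreover $x_i\ge\max(\lambda_i,\ell)$ for $i\le q$. At most $\ell$ indices satisfy $q-\ell<i\le q$, so $\sum_{i\le q}1/x_i\le\Sigma+\zeta/\ell$.

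By the Cauchy--Schwarz inequality, $\delta:=80\,\E_0[\norm{W_2}_\op^4;\mathcal E^c]\le C\ell^2e^{-\ell/1600}$. Both $\Sigma$ and $\zeta$ are functions of $YV$, so
\[
\E_0\Delta\le\Big(\delta-\frac{\ell^2}{20}\Prb_0(\mathcal E)\Big)\Sigma+\frac{\delta\zeta}{\ell}.
\]
For large $\ell$, the first term is non-positive and the second is at most $\zeta/64$. \qed

\subsection{Proof of Theorem \ref{thm:exc}}\label{sec:pf3}

The list of pairs follows from $(k+\ell-1)^2-3k\ell=(\ell-k)^2+(k-2)(\ell-2)-3$. By Lemma~\ref{lem:lower} with $r'=1$, it suffices to take $r=1$ and find a compactly supported prior with Bayes risk greater than $d$. Since $X-\E[X|Y]=\E[W|Y]-W$, the Bayes risk is $mn-J$, where $J:=\E\norm{\E[W|Y]}^2$. So we need $J<k\ell$.

Fix $\chi\in C_c^\infty(0,\infty)$ with $\int\chi^2=1$. Let $X=\theta uv^T$, where $\theta,u,v$ are independent, $u$ and $v$ are uniform unit vectors, and $\theta$ has density $\pi(\theta)=L^{-1}\chi(\theta/L)^2$. We let $L\to\infty$ with $\chi,k,\ell$ fixed.

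Use coordinates in which $Y$ is diagonal with entries $\sigma_i$. Given $(Y,\theta)$, the pair $(u,v)$ has density proportional to $\exp(\theta\sum_i\sigma_iu_iv_i)$. By sign symmetry, $\E[W|Y]$ is diagonal. Its entries are $\E[\sigma_i-\theta\mu_i\,|\,Y]$, where $\mu_i:=\E[u_iv_i|Y,\theta]$. Integration by parts in $\theta$ shows that
\[
\E\Big[\frac{\pi'(\theta)}{\pi(\theta)}+\sum_i\sigma_i\mu_i-\theta\ \Big|\ Y\Big]=0 .
\]
We subtract this from the first entry. Jensen's inequality then gives $J\le\sum_i\E A_i^2$, where
\[
A_1:=(\sigma_1+\theta)(1-\mu_1)-\sum_{j\ge2}\sigma_j\mu_j-\frac{\pi'(\theta)}{\pi(\theta)},\qquad A_j:=\sigma_j-\theta\mu_j\quad(j\ge2).
\]

The event $\{\norm{W}>\log L\}$ is independent of $\theta$, and its probability decays faster than any power of $L$. Since $|\mu_i|\le1$, it contributes $o(L^{-2})$ to $\sum_i\E A_i^2$. Outside this event, $\sigma_1=\theta+O(\log L)$ and $\sigma_j\le\log L$ for $j\ge2$. The exponent $\theta\sum_i\sigma_iu_iv_i$ then has two global maxima, $\pm(e_1,e_1)$. Near each of them, in terms of the remaining coordinates $(u',v')$, it equals
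\[
\theta\sigma_1\Big[1-\tfrac12\norm{u'}^2-\tfrac12\norm{v'}^2+\sum_{j=2}^m\frac{\sigma_j}{\sigma_1}u_jv_j+O\big(\norm{u'}^4+\norm{v'}^4\big)\Big].
\]
These maxima are non-degenerate, uniformly over $\sigma_j/\sigma_1\in[0,1/2]$. By Laplace's method, the means of $1-u_1v_1$ and $u_jv_j$ equal the Gaussian means of their quadratic parts, up to an error $O((\theta\sigma_1)^{-2})=O(L^{-4})$. Thus
\[
1-\mu_1=\frac{k+\ell}{2\theta^2}+O(L^{-3}\log L),\qquad\mu_j=\frac{\sigma_j}{\theta^3}+O(L^{-4}\log^2L).
\]
It follows that
\[
A_1=\frac{k+\ell}{\theta}-\frac{\pi'(\theta)}{\pi(\theta)}+O(L^{-2}\log L),\qquad\sum_{j\ge2}A_j^2=(1-\theta^{-2})^2\,T+O(L^{-3}\log^3L).
\]

For $r=1$, we have $\lambda_1=\norm{\theta u+Wv}^2$, and the first inequality of Lemma~\ref{lem:T} gives
\[
\E[T|X]\le k\ell-k\,\E\Big[\frac{\norm{W_1}^2}{\lambda_1+\norm{W_1}^2}\,\Big|\,X\Big]=k\ell(1-\theta^{-2})+o(L^{-2}),
\]
uniformly on the support of the prior. Collecting terms and using $\int z^{-1}\chi\chi'=\frac12\int z^{-2}\chi^2$,
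\begin{align*}
L^2(J-k\ell)&\le\int\Big(\frac{(k+\ell)\chi}{z}-2\chi'\Big)^2dz-3k\ell\int\frac{\chi^2}{z^2}\,dz+o(1)\\
&=\Big[4\int\chi'^2dz-\int\frac{\chi^2}{z^2}\,dz\Big]+\big[(k+\ell-1)^2-3k\ell\big]\int\frac{\chi^2}{z^2}\,dz+o(1).
\end{align*}
By Lemma~\ref{lem:hardy} and the hypothesis, $\chi$ can be chosen so that the right side is negative for large $L$. \qed

\appendix
\section{Regularity of the Hybrid Estimator}\label{app}

If $q=0$, then $\XH=\XS$ and there is nothing to check. Let $q\ge1$. The map $\xi=Y-\XH$ is smooth wherever the $x_i$ are distinct. The remaining matrices form a semialgebraic set of codimension at least two, so almost every line parallel to a given axis avoids them.

Let $\xi_i:=w_i/\sigma_i$. In the singular vector bases of $Y$, the partial derivatives of $\xi$ are bounded linear combinations of
\[
\frac{\partial\xi_i}{\partial\sigma_j},\qquad\frac{\xi_i}{\sigma_i},\qquad\frac{\xi_i-\xi_j}{\sigma_i-\sigma_j},\qquad\frac{\xi_i+\xi_j}{\sigma_i+\sigma_j}.
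\]
When all indices exceed $q$, these come from the smooth subspace-averaging estimator and grow polynomially in $\norm{Y}$. By \eqref{eq:hybrid}, each of the others is at most $2+2(w+x_1)/(x_q-x_{q+1})$ in absolute value. Also $\norm{\xi}^2\le\norm{Y}^2+qw^2/(x_q-x_{q+1})$. In singular value coordinates, Lebesgue measure has density proportional to $\prod_i\sigma_i^{n-m}\prod_{i<j}(x_i-x_j)$, which contains the factor $x_q-x_{q+1}$. All these quantities are therefore integrable against a Gaussian density, as Fact~\ref{fact:sure} requires.

\end{document}
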